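# A short proof of the Orlik–Schraen theorem on the locally analytic Steinberg representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlik and Schraen determined the composition factors, with multiplicities, of the locally analytic Steinberg representation of a split reductive $p$-adic group. We give a short proof of their full theorem. We identify each multiplicity directly with a multiplicity in an intersection of Verma modules, and we distinguish the factors by a weight argument on the Bruhat cells. The proof uses no Tits complex, no BGG resolution and no computation in distribution algebras.

## 1. Introduction

### The theorem

Let $\mathbb Q_p\subset F\subset E$ be finite extensions. Let $G$ be the group of $F$-points of a split connected reductive group, with split maximal torus $T$ and Borel subgroup $B\supset T$. Representations of $G$ are locally $F$-analytic with coefficients in $E$, and Lie algebras are tensored with $E$.

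Write $\Lambda$ for the character lattice of $T$, $\Delta$ for the simple roots and $W$ for the Weyl group. Let $\operatorname{supp}(w)\subset\Delta$ index the simple reflections in a reduced expression of $w$. For $I\subset\Delta$, let $P_I\supset B$ be the standard parabolic subgroup, $G_I\supset T$ its Levi subgroup, and $W_I$ the Weyl group of $G_I$. Let $\bar P_I=G_I\bar U_I$ be the opposite parabolic subgroup.

For $\mu\in\Lambda$, let $M(\mu)$ be the Verma module and $L(\mu)$ its simple quotient. Put
$$I(\mu)=\{\alpha\in\Delta:\langle\mu,\alpha^\vee\rangle\ge0\},$$
so that $P_{I(\mu)}$ is the parabolic subgroup that is maximal for $L(\mu)$. For $J\subset I$, let $i^I_J=C^\infty(P_I/P_J,E)$, and let $v^I_J=i^I_J/\sum_{J\subsetneq J'\subset I}i^I_{J'}$ be the smooth generalized Steinberg representation of $G_I$. With the Orlik–Strauch functors $\mathcal F^G_P$, recalled in §2, set
$$\pi(\mu,J)=\mathcal F^G_{P_{I(\mu)}}\big(L(\mu),\,v^{I(\mu)}_J\big)\qquad (J\subset I(\mu)).$$

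Fix a dominant $\lambda\in\Lambda$. For $K\subset\Delta$, let $V_K(\lambda)$ be the irreducible algebraic representation of $G_K$ of highest weight $\lambda$, and put $X_K=\operatorname{Ind}_{P_K}^G(V_K(\lambda)')$. Evaluation on a highest weight vector embeds $X_K$ in $X=X_\emptyset$. The locally analytic Steinberg representation is
$$V^G_B(\lambda)=X\Big/\sum_{K\ne\emptyset}X_K=X\Big/\sum_{\alpha\in\Delta}X_\alpha .$$
Finally, put $m(y,w)=[M(y\cdot0):L(w\cdot0)]$ for $y,w\in W$, and
$$N_J=\bigcap_{\alpha\in J}M(s_\alpha\cdot\lambda)\subset M(\lambda),\qquad N_\emptyset=M(\lambda).$$

As in [OSc, Theorem 4.6], we assume $p>2$ if the root system has a factor of type $B$, $C$ or $F_4$, and $p>3$ if it has a factor of type $G_2$.

**Theorem.**

**(a)** *The representations $\pi(w\cdot\lambda,J)$, for $w\in W$ and $J\subset I(w\cdot\lambda)$, are irreducible and pairwise non-isomorphic. The representation $V^G_B(\lambda)$ has finite length, and all its composition factors are among them.*

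**(b)** *The multiplicities are*
$$[V^G_B(\lambda):\pi(w\cdot\lambda,J)]=[N_J:L(w\cdot\lambda)]=\sum_{\operatorname{supp}(y)=J}(-1)^{\ell(y)+|J|}\,m(y,w).$$

**(c)** *This number is non-zero if and only if $J\subset\operatorname{supp}(w)$.*

**(d)** *The only non-zero locally algebraic subquotient of $V^G_B(\lambda)$ is $L(\lambda)'\otimes v^\Delta_\emptyset$. In particular, for $\lambda=0$ the smooth Steinberg representation is the only non-zero smooth subquotient.*

### Previous work

Apart from the middle term in (b), this is the main theorem of Orlik and Schraen [OSc]. The rank one case goes back to Morita [Mo], and the case of $\mathrm{GL}_3$ to Schraen [Sc]. The proof in [OSc] starts from the Orlik–Strauch theorem [OSt] and has three parts.

1. The $\pi(\mu,J)$ are distinguished by their topological Jacquet modules. This uses Banach completions of distribution algebras and intermediate steps from the proof of the Orlik–Strauch irreducibility theorem.
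2. The locally analytic Tits complex is shown to be exact. This uses a double complex of parabolic BGG resolutions and the exactness of the smooth Tits complex.
3. Statement (c) is proved in an appendix, by filtering the BGG complex and studying the homology of the graded pieces.

The computation in part 1 was extended, by the same method, by Breuil [Br1] and Orlik [Or]. Y. He [He] follows the Tits complex approach for further generalized Steinberg representations, and Qian [Qi] studies the layer structure for $\mathrm{PGL}_n$. I know of no proof of the theorem simpler than the original.

### What is new

The contribution is the proof, which replaces all three parts.

1. We compute the $\mathfrak g$-homomorphisms from a simple lowest weight module *into* $\pi(\mu,J)$. This needs only weights, the Bruhat decomposition and Taylor expansion (§4).
2. We treat one composition factor at a time. One left exact sequence gives the first equality in (b), and a short induction gives the second (§3).
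3. With the middle term of (b) available, (c) follows at once from the inclusions between Verma modules.

No result of [OSc] is used. The results we quote, listed in §2, are also inputs to the original proof.

## 2. Quoted results

**Category $\mathcal O$.** Let $\mathcal O^K$ be the category of modules in the BGG category $\mathcal O$ that have weights in $\Lambda$ and are locally finite under $\mathfrak p_K=\operatorname{Lie}P_K$. It is closed under subquotients. The following facts are in [Hu, Chapters 4, 5, 7, 9].

**(O1)** The composition factors of $M(\lambda)$ are the $L(w\cdot\lambda)$, $w\in W$, and $M(\lambda)$ has a unique submodule isomorphic to $M(w\cdot\lambda)$. We have $[M(y\cdot\lambda):L(w\cdot\lambda)]=m(y,w)$, and, for the Bruhat order,
$$y\le w\iff M(w\cdot\lambda)\subset M(y\cdot\lambda)\iff m(y,w)\neq0 .$$

**(O2)** The module $L(\mu)$ lies in $\mathcal O^K$ if and only if $K\subset I(\mu)$. The module
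$$M_K:=U(\mathfrak g)\otimes_{U(\mathfrak p_K)}V_K(\lambda)=M(\lambda)\Big/\sum_{\alpha\in K}M(s_\alpha\cdot\lambda)$$
lies in $\mathcal O^K$. In the Grothendieck group, $[M_K]=\sum_{y\in W_K}(-1)^{\ell(y)}[M(y\cdot\lambda)]$.

Note that the weights $w\cdot\lambda$ are distinct, and that $I(w\cdot\lambda)=\{\alpha\in\Delta:w^{-1}\alpha>0\}$. This set equals $\Delta$ only for $w=1$.

**Smooth representations** (Casselman; see [BW, Chapter X, §4]).

**(S)** The $v^I_J$, $J\subset I$, are irreducible and pairwise non-isomorphic. The composition factors of $i^I_K$ are the $v^I_J$ with $K\subset J\subset I$, each occurring once.

**The Orlik–Strauch functors.** Admissible locally analytic representations form an abelian category, in which subobjects are closed subrepresentations [ST, §6]. Multiplicities are taken in this category.

Let $P=P_I$ and $M\in\mathcal O^I$. The action of $\mathfrak p$ on $M$ integrates to a locally finite algebraic action of $P$, with $qxq^{-1}=\operatorname{Ad}(q)x$ on $M$ for $q\in P$ and $x\in\mathfrak g$. Let $V$ be a smooth admissible representation of $G_I$, inflated to $P$. For $f\in C^{\rm an}(G,V)$ put
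$$(\mathsf L_xf)(g)=\tfrac{d}{dt}f(\exp(-tx)g)\big|_{t=0},\qquad(\mathsf R_xf)(g)=\tfrac{d}{dt}f(g\exp(tx))\big|_{t=0},$$
extended $E$-linearly in $x$. Then $\mathcal F^G_P(M,V)$ is the space of linear maps $M\to C^{\rm an}(G,V)$, $m\mapsto f_m$, such that
$$f_{xm}=\mathsf R_xf_m,\qquad f_m(gq)=q^{-1}f_{qm}(g)\qquad(x\in\mathfrak g,\ q\in P).\tag{1}$$
The group $G$ acts by left translation.

This restates the definition in [OSt]. There one chooses a finite-dimensional $P$-stable subspace $Z$ generating $M$, and takes the elements of $\operatorname{Ind}_P^G(Z'\otimes V)$ annihilated by the kernel of $U(\mathfrak g)\otimes_{U(\mathfrak p)}Z\to M$. These are exactly the families $(f_z)_{z\in Z}$ that extend to $M$ so that (1) holds.

We omit $V$ when it is trivial. The main theorem of [OSt] gives the following.

**(F1)** The functor $\mathcal F^G_P$ takes values in admissible representations. It is contravariant in $M$, covariant in $V$, and exact in both.

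**(F2)** If $K\subset I$ and $M\in\mathcal O^I$, then $\mathcal F^G_{P_K}(M)\cong\mathcal F^G_{P_I}(M,i^I_K)$.

**(F3)** If $V$ is irreducible, so is $\mathcal F^G_{P_{I(\mu)}}(L(\mu),V)$.

The assumption on $p$ is used only through (F3).

## 3. Proof of the theorem

We use the following proposition, which is proved independently in §4.

**Proposition 1.** *Let $\mu\in\Lambda$, and let $V\neq0$ be a smooth admissible representation of $G_{I(\mu)}$. The isomorphism class of $\Pi=\mathcal F^G_{P_{I(\mu)}}(L(\mu),V)$ determines $\mu$ and the isomorphism class of $V$. If $\mu$ is not dominant, then $\Pi$ is not locally algebraic.*

### Proof of (a)

By (S), (F3) and Proposition 1, the $\pi(\mu,J)$ are irreducible and pairwise non-isomorphic. If $K\subset I(\mu)$, then by (F1), (F2) and (S) the composition factors of $\mathcal F^G_{P_K}(L(\mu))$ are the $\pi(\mu,J)$ with $K\subset J\subset I(\mu)$, each occurring once.

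By exactness, for any $M\in\mathcal O^K$ the representation $\mathcal F^G_{P_K}(M)$ has finite length, all its factors have the form $\pi(\mu,J)$, and
$$[\mathcal F^G_{P_K}(M):\pi(\mu,J)]=\begin{cases}[M:L(\mu)]&\text{if }K\subset J,\\0&\text{otherwise.}\end{cases}\tag{2}$$
Since $V^G_B(\lambda)$ is a quotient of $X=\mathcal F^G_B(M(\lambda))$, (a) follows from (O1).

### The first equality in (b)

Put $\pi=\pi(w\cdot\lambda,J)$. The description (1) gives inclusions
$$X_\alpha=\mathcal F^G_{P_\alpha}(M_\alpha)\ \subset\ Y_\alpha:=\mathcal F^G_B(M_\alpha)\ \subset\ \mathcal F^G_B(M(\lambda))=X .$$
Formula (2) shows two things.

- If $\alpha\notin J$, then $\pi$ does not occur in $X_\alpha$.
- If $\alpha\in J$, then $\pi$ has the same multiplicity in $X_\alpha$ and $Y_\alpha$, so it does not occur in $Y_\alpha/X_\alpha$.

Consider the two surjections
$$V^G_B(\lambda)\ \longleftarrow\ X\Big/\sum_{\alpha\in J}X_\alpha\ \longrightarrow\ X\Big/\sum_{\alpha\in J}Y_\alpha .$$
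Their kernels are quotients of $\bigoplus_{\alpha\notin J}X_\alpha$ and of $\bigoplus_{\alpha\in J}Y_\alpha/X_\alpha$ respectively. So $\pi$ has the same multiplicity in all three representations.

Applying $\mathcal F^G_B$ to the exact sequence
$$0\to N_J\to M(\lambda)\to\bigoplus_{\alpha\in J}M_\alpha\tag{3}$$
identifies $X/\sum_{\alpha\in J}Y_\alpha$ with $\mathcal F^G_B(N_J)$. By (2), the multiplicity of $\pi$ in it is $[N_J:L(w\cdot\lambda)]$.

### The second equality in (b)

We claim that for every $J\subset\Delta$,
$$[N_J]=\sum_{K\subset J}(-1)^{|K|}[M_K].\tag{4}$$
We use induction on $|J|$, for all groups $G$ at once. The case $J=\emptyset$ is trivial.

The exact functor $U(\mathfrak g)\otimes_{U(\mathfrak p_J)}-$ carries the modules $M_K$, $K\subset J$, formed for $G_J$ to those formed for $G$, compatibly with the quotient maps. By (3) it does the same for $N_J$. So we may assume $J=\Delta\ne\emptyset$. We compare the multiplicities of $L(w\cdot\lambda)$ on the two sides of (4).

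If $w=1$, the left side gives $0$ and the right side gives $\sum_{K\subset\Delta}(-1)^{|K|}=0$.

If $w\ne1$, choose $\alpha\in\Delta\setminus I(w\cdot\lambda)$. By (O2), $L(w\cdot\lambda)$ does not occur in any $M_K$ with $\alpha\in K$. Nor does it occur in $N_{J\setminus\{\alpha\}}/N_J$, which embeds in $M_\alpha$. So neither multiplicity changes when $J$ is replaced by $J\setminus\{\alpha\}$, and they agree by induction. This proves (4).

Now insert the formula for $[M_K]$ from (O2). The coefficient of $[M(y\cdot\lambda)]$ is
$$(-1)^{\ell(y)}\sum_{\operatorname{supp}(y)\subset K\subset J}(-1)^{|K|}.$$
This equals $(-1)^{\ell(y)+|J|}$ if $\operatorname{supp}(y)=J$, and $0$ otherwise. With (O1), this proves (b).

### Proof of (c)

We have $\alpha\in\operatorname{supp}(w)$ if and only if $s_\alpha\le w$. If $J\subset\operatorname{supp}(w)$, then $M(w\cdot\lambda)\subset N_J$ by (O1), so $L(w\cdot\lambda)$ occurs in $N_J$. Conversely, if it occurs in $N_J$, then it occurs in $M(s_\alpha\cdot\lambda)$ for each $\alpha\in J$. Hence $s_\alpha\le w$ for each $\alpha\in J$.

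### Proof of (d)

By Proposition 1, a locally algebraic composition factor has $w=1$. By (c) it has $J=\emptyset$. So it is $\pi(\lambda,\emptyset)=L(\lambda)'\otimes v^\Delta_\emptyset$, which occurs exactly once by (b). ∎

## 4. Proof of Proposition 1

For $\nu\in\Lambda$, let $L(\nu)^\circ$ be the direct sum of the duals of the weight spaces of $L(\nu)$, with the action $\langle x\xi,m\rangle=-\langle\xi,xm\rangle$. This is the simple module of lowest weight $-\nu$. By (O2) for the opposite Borel subgroup $\bar B$, it carries a compatible algebraic action of $\bar P_{I(\nu)}$. For a locally analytic representation $\Pi$ of $G$, put
$$H_\nu(\Pi)=\operatorname{Hom}_{\mathfrak g}(L(\nu)^\circ,\Pi).$$
An element $\gamma\in\bar P_{I(\nu)}$ acts on this space by $\phi\mapsto\gamma\phi\gamma^{-1}$.

From now on let $I=I(\mu)$, $P=P_I$, $\bar U=\bar U_I$ and $\Pi=\mathcal F^G_P(L(\mu),V)$. Let $\Omega=\bar BP=\bar UP\cong\bar U\times P$ be the open cell.

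**Lemma 2.** *We have $H_\nu(\Pi)=0$ for $\nu\ne\mu$, and $H_\mu(\Pi)\cong C_c^\infty(\bar U,V)$. Under this isomorphism $\bar U$ acts by left translation, and $k\in G_I$ acts by $(kh)(u)=k\,h(k^{-1}uk)$.*

The functions in Step 3 below are the locally polynomial functions on the open cell used by Emerton [Em] and Breuil [Br2]. Steps 1 and 2, in the spirit of Bruhat's classical analysis of intertwining operators, show that they give all homomorphisms.

*Proof.* By (1), an element of $H_\nu(\Pi)$ is a family of functions $c_{\xi,m}\in C^{\rm an}(G,V)$, bilinear in $(\xi,m)\in L(\nu)^\circ\times L(\mu)$, such that
$$c_{x\xi,m}=\mathsf L_xc_{\xi,m},\qquad c_{\xi,xm}=\mathsf R_xc_{\xi,m},\qquad c_{\xi,m}(gq)=q^{-1}c_{\xi,qm}(g).\tag{5}$$
For every function $f$ we have $(\mathsf L_{\operatorname{Ad}(g)x}f)(g)=-(\mathsf R_xf)(g)$. Therefore
$$c_{(\operatorname{Ad}(g)x)\xi,\,m}(g)+c_{\xi,\,xm}(g)=0.\tag{6}$$
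Let $\Sigma$ be the set of $g\in G$ at which some $c_{\xi,m}$ is non-zero. It is stable under right multiplication by $P$.

**Step 1. If $g\in\Sigma$, then $g\in\Omega$ and $\nu=\mu$.**

Write $g=b\dot wq$ with $b\in\bar B$, $q\in P$, and $w$ of minimal length in $wW_I$. Thus $w\alpha>0$ for all $\alpha\in I$. By (6), the non-zero pairing $\beta(\xi,m)=c_{b\xi,\,q^{-1}m}(g)$ satisfies
$$\beta\big((\operatorname{Ad}(\dot w)x)\xi,\,m\big)+\beta(\xi,\,xm)=0\qquad(x\in\mathfrak g).\tag{7}$$
Its left and right kernels are proper submodules of simple modules, so they vanish. Taking $x\in\operatorname{Lie}T$ in (7) shows that a vector of weight $\eta$ in $L(\mu)$ pairs only with the weight $-w\eta$ of $L(\nu)^\circ$. Hence
$$\{\text{weights of }L(\nu)\}=w\,\{\text{weights of }L(\mu)\}.\tag{8}$$

Let $\alpha\in\Delta\setminus I$. Since $\langle\mu,\alpha^\vee\rangle<0$, the theory of $\mathfrak{sl}_2$ shows that $\mu-n\alpha$ is a weight of $L(\mu)$ for all $n\geq0$. By (8), $w\mu-n\,w\alpha\le\nu$ for all $n\ge 0$, which forces $w\alpha>0$.

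So $w$ sends every simple root to a positive root, and $w=1$. Thus $g\in\Omega$, and (8) gives $\nu=\mu$.

**Step 2. For $\nu=\mu$, the family $c$ is determined by a function $h\in C_c^\infty(\bar U,V)$.**

Choose a highest weight vector $m_0$ and a lowest weight vector $\xi_0$ with $\langle\xi_0,m_0\rangle=1$. Put $h=c_{\xi_0,m_0}|_{\bar U}$. Since $\operatorname{Lie}\bar U$ kills $\xi_0$, the function $h$ is locally constant.

For $u\in\bar U$, consider the pairing $(\xi,m)\mapsto c_{u\xi,m}(u)-\langle\xi,m\rangle h(u)$. It is $\mathfrak g$-invariant by (6). It vanishes on $(\xi_0,m_0)$, and hence, by weights, on every $(\xi,m_0)$. As $m_0$ generates $L(\mu)$, it is zero. With (5) and Step 1, this gives
$$c_{\xi,m}(uq)=\langle u^{-1}\xi,\,qm\rangle\;q^{-1}h(u)\quad(u\in\bar U,\ q\in P),\qquad c_{\xi,m}=0\ \text{ outside }\Omega.\tag{9}$$

If $g\notin\Sigma$, then by (5) all derivatives of $c_{\xi_0,m_0}$ vanish at $g$. So this locally analytic function vanishes on an open neighbourhood of $g$. Every $c_{\xi,m}$ is obtained from it by differentiation, and so vanishes on the same neighbourhood. Thus $\Sigma$ is closed. Since $G/P$ is compact, the set $\Sigma/P\subset\Omega/P\cong\bar U$ is compact. Hence $h$ has compact support.

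**Step 3. Every $h\in C_c^\infty(\bar U,V)$ occurs.**

Define $c$ by (9). The function $uq\mapsto q^{-1}h(u)$, extended by zero, is locally constant on $G$, because $V$ is smooth and $\operatorname{supp}(h)P$ is open and closed. So the $c_{\xi,m}$ are locally analytic. The third identity in (5) is clear.

It suffices to check the first two identities for the scalar functions $a_{\xi,m}(uq)=\langle u^{-1}\xi,qm\rangle$ on $\Omega$. We have $(\mathsf R_xa_{\xi,m})(1)=\langle\xi,xm\rangle$ for $x\in\mathfrak p$ and for $x\in\operatorname{Lie}\bar U$, hence for all $x\in\mathfrak g$. The relation $a_{\xi,m}(ugq)=a_{u^{-1}\xi,\,qm}(g)$ then gives
$$\begin{aligned}(\mathsf R_xa_{\xi,m})(uq)&=\langle u^{-1}\xi,\ (\operatorname{Ad}(q)x)\,qm\rangle=a_{\xi,xm}(uq),\\(\mathsf L_xa_{\xi,m})(uq)&=-\langle u^{-1}\xi,\ (\operatorname{Ad}(u^{-1})x)\,qm\rangle=a_{x\xi,m}(uq).\end{aligned}$$
So $c\mapsto h$ is an isomorphism $H_\mu(\Pi)\to C_c^\infty(\bar U,V)$.

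Finally, $\gamma\in\bar P_I$ acts by $(\gamma c)_{\xi,m}(g)=c_{\gamma^{-1}\xi,m}(\gamma^{-1}g)$. For $\gamma\in\bar U$, (9) shows that this is left translation of $h$. For $\gamma=k\in G_I$, write $k^{-1}u=(k^{-1}uk)k^{-1}$. Then (9) and the $G_I$-invariance of $\langle\,,\rangle$ give $(kh)(u)=k\,h(k^{-1}uk)$. ∎

*Proof of Proposition 1.* By Lemma 2, $\mu$ is the unique $\nu$ with $H_\nu(\Pi)\ne0$.

Integration against a $\mathbb Q$-valued Haar measure identifies the $\bar U$-coinvariants of $C_c^\infty(\bar U,V)$ with $V$. Hence, as representations of $G_I$,
$$H_\mu(\Pi)_{\bar U}\cong V\otimes\delta ,$$
where $\delta:G_I\to\mathbb Q^\times$ is the modulus character of conjugation on $\bar U$. As $\delta$ depends only on $I(\mu)$, this recovers $V$.

If $\mu$ is not dominant, then $\Pi$ contains the infinite-dimensional simple $\mathfrak g$-module $L(\mu)^\circ$. But $\mathfrak g$ acts locally finitely on every locally algebraic representation, so $\Pi$ is not locally algebraic. ∎

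This completes the proof of the theorem.

## 5. Complement: the Tits complex

The exactness of the Tits complex [OSc, Theorem 4.2] was not needed above, but the argument for (4) recovers it as well. Here we also use, as [OSc] does, that locally analytic parabolic induction is transitive and is exact on admissible representations.

For $S\subset J\subset\Delta$, let $C(S,J)$ be the complex whose term in degree $i$ is the direct sum of the $X_K$ with $S\subset K\subset J$ and $|K\setminus S|=i$. Its differential is the alternating sum of the inclusions.

**Proposition 3.** *The complex $C(S,J)$ has no homology in positive degrees.*

*Proof.* We use induction on $|J|$, for all $G$ at once. The complex is parabolically induced from the corresponding complex for $G_J$, so we may assume $J=\Delta$. We may also assume $S\neq\Delta$.

The copies of $X_\Delta=\pi(\lambda,\Delta)$ inside the $X_K$ form an exact subcomplex, namely $X_\Delta$ tensored with the augmented chain complex of a simplex. By (2), $X_\Delta$ occurs only once in each $X_K$. So it does not occur in the homology.

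Any other composition factor has the form $\pi=\pi(w\cdot\lambda,J')$ with $J'\ne\Delta$. Choose $\alpha\in\Delta\setminus J'$. By (2), $\pi$ does not occur in any $X_K$ with $\alpha\in K$. If $\alpha\in S$, then $\pi$ does not occur in the complex at all. Otherwise it does not occur in $C(S,\Delta)/C(S,\Delta\setminus\{\alpha\})$. The long exact homology sequence and the induction hypothesis then exclude it from the homology of $C(S,\Delta)$ in positive degrees. ∎
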